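\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\wX}{\widetilde{X}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Dyadic structure theorems by tensor products]{A short proof of the dyadic
structure theorems for $H^1$ and $\bmo$ on product spaces of homogeneous type}
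\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kairema, Li, Pereyra and Ward showed that on a product of spaces of homogeneous
type, $H^1$ is the sum of finitely many dyadic Hardy spaces and $\bmo$ is the
intersection of finitely many dyadic $\bmo$ spaces. We give a proof that uses
neither product atoms nor Journ\'e's covering lemma. On a single factor, we
write the identity on wavelet coefficients as a finite sum of bounded maps that
pass through the Haar coefficients of adjacent dyadic systems. Khintchine's
inequality and Fubini's theorem allow us to take tensor products of this
identity. The argument is the same for any number of factors, of finite or
infinite measure, and it decomposes $H^1$ by bounded linear operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the pair of identities
\begin{equation}\label{eq:main}
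  H^1(\wX)=\sum_{\bt}H^1_{\bt}(\wX),\qquad
  \bmo(\wX)=\bigcap_{\bt}\bmo_{\bt}(\wX)
\end{equation}
of Kairema, Li, Pereyra and Ward \cite[Theorems 6.1 and 6.2]{KLPW}. Here
$\wX=X_1\times\dots\times X_n$ is a product of spaces of homogeneous type, and
$\bt$ runs over finitely many products of adjacent dyadic systems. The spaces
on the left are defined by wavelet coefficients, and those on the right by Haar
coefficients. We prove \eqref{eq:main} in three parts: (1)~a tensor product
lemma for sequence spaces, (2)~bounds for two matrices on a single factor, and
(3)~the passage from sequences back to functions.

One-parameter results of this kind are due to Mei~\cite{Mei} in the Euclidean
setting, and to Hyt\"onen and Kairema~\cite{HK} on spaces of homogeneous type.
Li, Pipher and Ward~\cite{LPW} treated Euclidean product spaces. The proof
in~\cite{KLPW} compares two atomic decompositions. One, for the dyadic product
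spaces, is established there. The other, for $H^1(\wX)$, is the main theorem of
Han, Li, Pereyra and Ward~\cite{HLPW} and relies on a covering lemma of
Journ\'e type, as does the recent atomic theory of He, Yang and
Zheng~\cite{HYZ}. Both of these papers treat two factors of infinite measure,
and \cite{HLPW} points out that more factors would call for an $n$-parameter
covering lemma.

No atomic decomposition is needed if the one-parameter theorem is first put in
a \emph{linear} form. The three parts of the proof are as follows.

(1)~The $H^1$ norms in \eqref{eq:main} are norms of coefficient sequences in a
space $s^1$. Tensor products of matrices bounded on one-parameter $s^1$ spaces
are bounded on product $s^1$ spaces (Lemma~\ref{lem:tensor}). The idea of
estimating product $H^1$ norms one variable at a time, by Hilbert-space-valued
one-parameter estimates, is taken from Treil \cite[Section~2]{Tre}. He used it
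on Euclidean spaces, in particular to show that dyadic product $H^1$ lies in
product $H^1$. We obtain the Hilbert-space-valued estimates by the classical
randomization argument of Marcinkiewicz and Zygmund.

(2)~On one factor we construct bounded matrices $K_t$, from wavelet to Haar
coefficients, and $J_t$, in the opposite direction, such that
$\sum_tJ_tK_t=\Id$ (Proposition~\ref{prop:one}). This factorization is what
lets us treat both inclusions by tensor products. The bound for $J_t$ is the
usual estimate for wavelet series in $\bmo$; see \cite{Mey,AH}. To build $K_t$
we cut each wavelet into pieces of bounded support, as in
\cite[Section~4]{HLPW}, where the device is attributed to Nagel and Stein. We
then assign each piece to a dyadic system that fits its support, in the spirit
of \cite{LPW,KLPW}.

(3)~The tensor product of the identities $\sum_tJ_tK_t=\Id$ gives the theorem
for $H^1$, and its adjoint gives the theorem for $\bmo$. In the latter case we
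also make precise how functions and distributions are to be identified.

From the theory of spaces of homogeneous type we quote only the definitions,
the wavelet reproducing formula, and the one-parameter facts listed in
Section~\ref{sec:cubes}. No result of \cite{KLPW} or \cite{HLPW} is assumed.

Section~\ref{sec:cubes} fixes the cubes and the two bases.
Section~\ref{sec:spaces} defines the function spaces and proves the duality and
tensor product lemmas. Section~\ref{sec:one} contains the one-parameter
estimates. The structure theorems are stated and proved in
Section~\ref{sec:main}.

\section{Dyadic cubes, Haar functions and wavelets}\label{sec:cubes}

Let $(X,\rho,\mu)$ be a space of homogeneous type. Thus $\rho$ is a
quasi-metric with constant $A_0$, and $\mu$ is a Borel regular measure for which
balls are measurable and
\[
  0<\mu(B(x,\lambda r))\le C\lambda^{\omega}\mu(B(x,r))<\infty
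  \qquad(\lambda\ge1,\ r>0).
\]
Point masses are allowed. So is $\mu(X)<\infty$, which happens exactly when $X$
is bounded \cite[Lemma~8.1]{AH}. We write $\ip fg=\int fg\,d\mu$, and
\emph{locally integrable} means integrable on bounded sets. Implicit constants
may depend on the spaces, their number, the chosen cubes and bases, and the
exponent $N$ below.

\subsection{Adjacent systems}
A \emph{dyadic system} with parameter $\delta\in(0,1)$ is a nested sequence,
indexed by $k\in\mathbb Z$, of partitions of $X$ into Borel sets called cubes.
A cube $Q$ of generation $k$ has side length $\ell(Q)=\delta^k$ and satisfies
$B(x_Q,c\,\ell(Q))\subset Q\subset B(x_Q,C\ell(Q))$ for some point $x_Q$. Cubes
of different generations are regarded as different even if they agree as sets.
We write $Q\preceq Q'$ if $Q\subset Q'$ and $\ell(Q)\le\ell(Q')$. Comparing
measures shows that
\begin{equation}\label{eq:count}
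  \text{a ball of radius $r\ge\ell$ meets $\lesssim(r/\ell)^\omega$ cubes of
  side length $\ell$.}
\end{equation}

\begin{thm}[{\cite[Theorem 4.1]{HK}}]\label{thm:HK}
There are dyadic systems $\D^1,\dots,\D^T$, with a common parameter $\delta$,
such that every ball of radius $r$ lies in a cube $I$ of one of these systems
with $\ell(I)\simeq r$.
\end{thm}

We fix any collection of systems with this property. By doubling, the cube $I$
and the ball have comparable measures.

A \emph{family of cubes} will mean an index set whose elements carry cubes from
one dyadic system, each cube being used a bounded number of times. We denote an
index and its cube by the same letter.

\subsection{Haar functions}
For $Q\in\D^t$, consider the functions that vanish off $Q$, are constant on each
child of $Q$, and have integral zero. Choose a real orthonormal basis of this
finite-dimensional space. Together these bases form an orthonormal system
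$(h_Q)_{Q\in\HH^t}$, indexed by a family of cubes $\HH^t$. The Haar functions of
\cite{KLPW} are one such choice, and the norms defined below do not depend on
the choice.

\subsection{Wavelets}
Each Auscher--Hyt\"onen wavelet has a centre and a scale. It is attached to a
cube $P$ of a reference dyadic system, which contains the centre $y_P$ and has
side length comparable to the scale. So the wavelets are indexed by a family of
cubes $\WW$. Put $d_P(x)=1+\rho(x,y_P)/\ell(P)$.

\begin{thm}[{\cite[Theorems 7.1 and 11.4]{AH}}]\label{thm:AH}
The wavelets $(\psi_P)_{P\in\WW}$ are real, orthonormal and of integral zero.
There is $\eta\in(0,1]$ such that, for every $N$ and for
$\rho(x,x')\le\ell(P)$,
\begin{equation}\label{eq:wavelet}
  |\psi_P(x)|\lesssim\frac{d_P(x)^{-N}}{\mu(P)^{1/2}},\qquad
  |\psi_P(x)-\psi_P(x')|\lesssim\frac{d_P(x)^{-N}}{\mu(P)^{1/2}}
  \Big(\frac{\rho(x,x')}{\ell(P)}\Big)^{\eta}.
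\end{equation}
A function of bounded mean oscillation over the balls of $X$ that is orthogonal
to all the wavelets is constant.
\end{thm}

The last assertion is used only in the final step of the paper.

Some power $\rho^\theta$, $0<\theta\le1$, is comparable to a metric \cite{PS}.
Decrease $\eta$ so that $\eta\le\theta$. Composing this metric with a piecewise
linear function gives, for a fixed $\kappa\ge1$ and each ball $B(y,r)$, a
\emph{cutoff} $\chi$ with
\begin{equation}\label{eq:cutoff}
  1_{B(y,r)}\le\chi\le1_{B(y,\kappa r)},\qquad
  |\chi(x)-\chi(x')|\lesssim(\rho(x,x')/r)^\eta .
\end{equation}

\section{Definitions, duality and tensor products}\label{sec:spaces}

Let $\wX=X_1\times\dots\times X_n$, $n\ge1$, with product measure $\mu$. Each
factor carries the objects of Section~\ref{sec:cubes}. For
$\bt=(t_1,\dots,t_n)$ with $1\le t_i\le T_i$, put $\D^\bt=\prod_i\D_i^{t_i}$,
$\HH^\bt=\prod_i\HH_i^{t_i}$ and $\WW=\prod_i\WW_i$. Their elements are called
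rectangles, and $h_R$ and $\psi_R$ denote the corresponding tensor products.

\subsection{Sequence spaces and function spaces}
Let $\FF=\FF_1\times\dots\times\FF_n$ be a product of families of cubes, and
write $\widetilde\chi_R=\mu(R)^{-1/2}1_R$. The Banach spaces $s^1(\FF)$ and
$c^1(\FF)$ consist of the sequences indexed by $\FF$ with finite norms
\[
  \|s\|_{s^1}=\|S(s)\|_{L^1},\quad
  S(s)=\Big(\sum_R|s_R\widetilde\chi_R|^2\Big)^{1/2},\qquad
  \|c\|_{c^1}=\sup_\Omega\Big(\frac1{\mu(\Omega)}
  \sum_{R\subset\Omega}|c_R|^2\Big)^{1/2}.
\]
Here $\Omega$ ranges over the nonempty open sets of finite measure. Finitely
supported sequences are dense in $s^1$. By outer regularity of $\mu$, the norm
$\|c\|_{c^1}$ is the best constant in
\begin{equation}\label{eq:carleson}
  \sum_{R\in\BB}|c_R|^2\le\|c\|_{c^1}^2\;\mu\Big(\bigcup_{R\in\BB}R\Big)
  \qquad(\BB\subset\FF),
\end{equation}
and it is enough to consider finite $\BB$. When $n=1$, the maximal cubes of a
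finite $\BB$ are disjoint. It is then enough to consider the collections
$\{Q:Q\preceq Q_0\}$, with $\mu(Q_0)$ on the right.

\emph{Distributions} are the continuous functionals on the space of product test
functions of \cite[Section~3]{HLW}. We use two properties of test functions.
Each $\psi_R$ is one, and each is bounded pointwise by a constant times its norm
times
\[
  w(x)=\prod_{i=1}^n\frac{(1+\rho_i(x_i,o_i))^{-\gamma_i}}
  {\mu_i\big(B(o_i,1+\rho_i(x_i,o_i))\big)},
\]
where the points $o_i\in X_i$ and the exponents $\gamma_i>0$ are fixed. Hence a
function $f$ with $\int|f|w\,d\mu<\infty$, in particular any $f\in L^1$, is a
distribution. We write
\[
  \sW f=(\ip f{\psi_R})_{R\in\WW},\qquad
  \sH_\bt f=(\ip f{h_R})_{R\in\HH^\bt}.
\]

\begin{defn}[\cite{HLW,KLPW}]
The spaces $H^1(\wX)$ and $\bmo(\wX)$ consist of the distributions $f$ for which
$\|f\|_{H^1}=\|\sW f\|_{s^1}$, respectively $\|f\|_{\bmo}=\|\sW f\|_{c^1}$, is
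finite. The space $H^1_\bt(\wX)$ consists of the $f\in L^1$ with
$\|f\|_{H^1_\bt}=\|\sH_\bt f\|_{s^1}<\infty$. The space $\bmo_\bt(\wX)$ consists
of the locally integrable $f$ with $\|f\|_{\bmo_\bt}=\|\sH_\bt f\|_{c^1}<\infty$.
\end{defn}

As usual, elements whose difference has norm zero are identified. In the setting
of \cite{HLW}, this identifies no two distinct distributions, since each is the
sum of its wavelet series \cite[Theorem~3.11]{HLW}.

\subsection{Duality}
The next lemma is the stopping-time argument of Chang and R.~Fefferman
\cite{CF}. It also appears in \cite[Section~5]{KLPW}.

\begin{lemma}\label{lem:dual}
We have $\sum_R|s_Rc_R|\lesssim\|s\|_{s^1}\|c\|_{c^1}$. Also
$\|c\|_{c^1}\le\sup|\sum_Rs_Rc_R|$, the supremum being over finitely supported
$s$ with $\|s\|_{s^1}\le1$. Thus $c^1$ is the dual of $s^1$.
\end{lemma}

\begin{proof}
Let $s\in s^1$ and $\Omega_k=\{S(s)>2^k\}$. Each $R$ with $s_R\ne0$ belongs to
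exactly one of the collections
\[
  \BB_k=\{R:\mu(R\cap\Omega_k)>\tfrac12\mu(R)\ge\mu(R\cap\Omega_{k+1})\}.
\]
Let $U_k$ be the union of the rectangles in $\BB_k$. The dyadic strong maximal
function of $1_{\Omega_k}$ exceeds $1/2$ on $U_k$. This maximal operator is
bounded on $L^2$, by Doob's inequality in each variable, so
$\mu(U_k)\lesssim\mu(\Omega_k)$. Moreover
\[
  \sum_{R\in\BB_k}|s_R|^2\le2\int_{U_k\setminus\Omega_{k+1}}S(s)^2\,d\mu
  \le2\cdot4^{k+1}\mu(U_k).
\]
Cauchy--Schwarz on each $\BB_k$ and \eqref{eq:carleson} give
$\sum|s_Rc_R|\lesssim\|c\|_{c^1}\sum_k2^k\mu(\Omega_k)
\lesssim\|c\|_{c^1}\|s\|_{s^1}$.

For the second claim take $s=\overline c\,1_\BB$, where $\BB$ is finite with
union $U$. Then $\sum s_Rc_R=\|s\|_{\ell^2}^2$, while
$\|s\|_{s^1}\le\mu(U)^{1/2}\|s\|_{\ell^2}$.
\end{proof}

By the Hahn--Banach theorem, a matrix $A$ is therefore bounded between two $s^1$
spaces as soon as its transpose satisfies
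\begin{equation}\label{eq:test}
  \|A^\top c\|_{c^1}\lesssim\|c\|_{c^1}\qquad
  \text{for all finitely supported }c.
\end{equation}

A \emph{block} on a bounded product set is a bounded function that vanishes off
this set and has integral zero in each variable separately.

\begin{lemma}\label{lem:block}
Let $a$ be a block on a rectangle $I\in\D^\bt$. Then $\ip a{h_R}=0$ unless
$R\preceq I$ in every factor, and $a$ is the sum in $L^2$ of its Haar series.
Moreover
\[
  \|a\|_{H^1_\bt}\le\mu(I)^{1/2}\|a\|_2,\qquad
  \ip ab=\sum_{R\in\HH^\bt}\ip a{h_R}\ip b{h_R}\quad(b\in\bmo_\bt).
\]
\end{lemma}

\begin{proof}
If $Q\not\preceq I_i$, then $h_Q$ is constant on the $i$th side $I_i$ of $I$.
This gives the first claim. Hence $S(\sH_\bt a)$ vanishes off $I$, and the norm
bound follows from Cauchy--Schwarz and Bessel's inequality. The partial sum of
the Haar series over the first $k$ generations of each $I_i$ is a conditional
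expectation of $a$. These sums vanish off $I$, are bounded by $\|a\|_\infty$,
and tend to $a$ almost everywhere by martingale convergence. Dominated
convergence gives the remaining claims, the last series being absolutely
convergent by Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Tensor products}

\begin{lemma}\label{lem:tensor}
If $A_i:s^1(\FF_i)\to s^1(\FF_i')$ is bounded for $i=1,\dots,n$, then
$A_1\otimes\dots\otimes A_n$ is bounded from $s^1(\prod_i\FF_i)$ to
$s^1(\prod_i\FF'_i)$.
\end{lemma}

\begin{proof}
By composition and symmetry it suffices to treat $A_1\otimes\Id$, acting on a
finitely supported $s$. Write $R=Q\times R'$ and $x=(x_1,x')$. Take independent
random signs $\varepsilon_{R'}$, and define one-parameter sequences
\[
  \sigma_{x',\varepsilon}(s)=
  \Big(\sum_{R'}\varepsilon_{R'}\,s_{Q\times R'}\,\widetilde\chi_{R'}(x')\Big)_Q.
\]
Khintchine's inequality in a Hilbert space says that
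$\E\|\sum_j\varepsilon_jv_j\|\simeq(\sum_j\|v_j\|^2)^{1/2}$. In $\ell^2$ it
gives $S(s)(x)\simeq\E\,S(\sigma_{x',\varepsilon}(s))(x_1)$, so by Fubini's
theorem
\[
  \|s\|_{s^1}\simeq\int\E\,\|\sigma_{x',\varepsilon}(s)\|_{s^1}\,d\mu(x').
\]
The same holds for $(A_1\otimes\Id)s$, in which only finitely many $R'$ occur.
Since $\sigma_{x',\varepsilon}((A_1\otimes\Id)s)=A_1\sigma_{x',\varepsilon}(s)$,
the result follows.
\end{proof}

\section{The one-parameter matrices}\label{sec:one}

In this section $n=1$. We first cut the wavelets into blocks.

\begin{lemma}\label{lem:cut}
We can write $\psi_P=\sum_{m\ge0}\psi_{P,m}$, where $\psi_{P,m}$ is a block on
$B(y_P,\kappa2^m\ell(P))$ and, for every $N$ and all $x,x'$,
\[
  |\psi_{P,m}(x)|\lesssim\frac{2^{-mN}}{\mu(P)^{1/2}},\qquad
  |\psi_{P,m}(x)-\psi_{P,m}(x')|\lesssim\frac{2^{-mN}}{\mu(P)^{1/2}}
  \Big(\frac{\rho(x,x')}{\ell(P)}\Big)^\eta .
\]
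\end{lemma}

\begin{proof}
Let $\chi_m$ be a cutoff for $B_m=B(y_P,2^m\ell(P))$, and let
$\alpha_m=\ip{\psi_P}{\chi_m}/\int\chi_m\,d\mu$. With $\chi_{-1}=0$ and
$\alpha_{-1}=0$, put
\[
  \psi_{P,m}=(\chi_m-\chi_{m-1})\psi_P-\alpha_m\chi_m+\alpha_{m-1}\chi_{m-1}.
\]
This function has the stated support and integral zero. Since $\psi_P$ has
integral zero, \eqref{eq:wavelet} gives, for every $N$,
\[
  |\alpha_m|\le\frac1{\mu(B_m)}\int_{X\setminus B_m}|\psi_P|\,d\mu
  \lesssim2^{-mN}\mu(P)^{-1/2}.
\]
In particular the partial sums $\chi_m(\psi_P-\alpha_m)$ tend to $\psi_P$. For
$m\ge1$ the function $\chi_m-\chi_{m-1}$ vanishes on $B_{m-1}$, and
$d_P\ge2^{m-1}$ off that ball. So \eqref{eq:wavelet} and \eqref{eq:cutoff} give
the first estimate, and also the second when $\rho(x,x')\le\ell(P)$. When
$\rho(x,x')>\ell(P)$, the second follows from the first.
\end{proof}

By Theorem~\ref{thm:HK}, choose for each $(P,m)$ an index $t(P,m)$ and a cube
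$I(P,m)\in\D^{t(P,m)}$ that contains $B(y_P,\kappa2^m\ell(P))$ and has side
length $\simeq2^m\ell(P)$. Its measure is $\lesssim2^{m\omega}\mu(P)$. Define
\[
  \psi_P^t=\sum_{m:\,t(P,m)=t}\psi_{P,m},\qquad\text{so that}\qquad
  \psi_P=\sum_{t=1}^T\psi_P^t .
\]
These series converge uniformly, in $L^1$ and in $L^2$. For $P\in\WW$ and
$Q\in\HH^t$, set
\[
  J_t(P,Q)=\ip{\psi_P}{h_Q},\qquad K_t(Q,P)=\ip{\psi_P^t}{h_Q}.
\]

\begin{prop}\label{prop:one}
\textup{(a)} $J_t$ is bounded from $s^1(\HH^t)$ to $s^1(\WW)$.

\textup{(b)} $K_t$ is bounded from $s^1(\WW)$ to $s^1(\HH^t)$.

\textup{(c)} $\sum_tJ_tK_t=\Id$ on $s^1(\WW)$.
\end{prop}

\begin{proof}
In (a) and (b) we verify \eqref{eq:test}. So let $c$ be finitely supported, with
$\|c\|_{c^1}\le1$.

(a) We have $J_t^\top c=\sH_tb$, where $b=\sum_Pc_P\psi_P$. Fix $Q_0\in\D^t$,
and a ball $B(z,r)\supset Q_0$ with $z\in Q_0$ and $r\simeq\ell(Q_0)$. By
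Bessel's inequality it suffices to find a constant $\lambda$ with
$\int_{Q_0}|b-\lambda|^2\,d\mu\lesssim\mu(Q_0)$. Split $b=b_1+b_2+b_3$ according
to the three cases
\[
  \ell(P)\le r,\ \rho(z,y_P)<2A_0r;\qquad
  \ell(P)\le r,\ \rho(z,y_P)\ge2A_0r;\qquad \ell(P)>r.
\]
The cubes in $b_1$ lie in $B(z,Cr)$, so orthonormality and \eqref{eq:carleson}
give $\|b_1\|_2^2\lesssim\mu(Q_0)$. For the other two parts, note that
$|c_P|\le\mu(P)^{1/2}$, and that
$\sum_{\ell(P)=\ell}d_P(x)^{-\omega-1}\lesssim1$ by \eqref{eq:count}. Let
$x\in Q_0$. The cubes in $b_2$ satisfy $d_P(x)\ge r/\ell(P)$. Summing over the
geometric sequence of side lengths $\ell$, we get from \eqref{eq:wavelet}
\[
  |b_2(x)|\lesssim\sum_{\ell\le r}\frac\ell r\lesssim1,\qquad
  |b_3(x)-b_3(z)|\lesssim\sum_{\ell>r}\Big(\frac r\ell\Big)^\eta\lesssim1 .
\]
Take $\lambda=b_3(z)$.

(b) For $m,j\ge0$, let $\BB(P,m,j)$ consist of the $Q\in\HH^t$ that lie exactly
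$j$ generations below $I(P,m)$ if $t(P,m)=t$, and let it be empty otherwise.
These cubes have side length $\simeq2^m\delta^j\ell(P)$. Apply Bessel's
inequality on each of them to $\psi_{P,m}$ minus its value at the centre. By
Lemma~\ref{lem:cut}, with $N=2\omega+2$,
\[
  \sum_{Q\in\BB(P,m,j)}|\ip{\psi_{P,m}}{h_Q}|^2
  \lesssim2^{-2mN}(2^m\delta^j)^{2\eta}\,\frac{\mu(I(P,m))}{\mu(P)}
  \lesssim2^{-2m(\omega+1)}\delta^{2j\eta}.
\]
If $t(P,m)=t$, then by Lemma~\ref{lem:block} all nonzero Haar coefficients of
$\psi_{P,m}$ occur in these collections. Cauchy--Schwarz therefore gives
\begin{equation}\label{eq:K}
  |(K_t^\top c)_P|\lesssim\sum_{m,j\ge0}2^{-m(\omega+1)}\delta^{j\eta}\,u^{m,j}_P,
  \qquad u_P^{m,j}=\Big(\sum_{Q\in\BB(P,m,j)}|c_Q|^2\Big)^{1/2}.
\end{equation}
Fix $m$ and $j$. A cube $Q\in\BB(P,m,j)$ determines $I(P,m)$, so by
\eqref{eq:count} each $Q$ occurs for $\lesssim2^{m\omega}$ indices $P$. If
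$P\preceq P_0$, then $I(P,m)$ lies in the ball $B(x_{P_0},C2^m\ell(P_0))$, whose
measure is $\lesssim2^{m\omega}\mu(P_0)$. Hence \eqref{eq:carleson} gives
\[
  \sum_{P\preceq P_0}(u_P^{m,j})^2\lesssim2^{2m\omega}\mu(P_0),
  \qquad\text{that is,}\qquad\|u^{m,j}\|_{c^1}\lesssim2^{m\omega}.
\]
Now \eqref{eq:K} and the triangle inequality give
$\|K_t^\top c\|_{c^1}\lesssim\sum_{m,j}2^{-m}\delta^{j\eta}\lesssim1$.

(c) By Lemma~\ref{lem:block}, $\psi_P^t$ lies in the closed span in $L^2$ of the
$h_Q$, $Q\in\HH^t$. By Parseval's identity the $(P',P)$ entry of $J_tK_t$ is
$\ip{\psi_{P'}}{\psi_P^t}$. The sum over $t$ is $\ip{\psi_{P'}}{\psi_P}$.
\end{proof}

\section{Dyadic structure theorems for \texorpdfstring{$H^1(\wX)$ and
$\bmo(\wX)$}{H1 and BMO}}\label{sec:main}

Let $\wX$ be a product of any number $n\ge1$ of spaces of homogeneous type.

\begin{thm}\label{thm:H1}
We have $H^1(\wX)=\sum_\bt H^1_\bt(\wX)$, and
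\[
  \|f\|_{H^1}\simeq\inf\Big\{\sum_\bt\|f_\bt\|_{H^1_\bt}:f=\sum_\bt f_\bt\Big\}.
\]
The pieces $f_\bt$ can be given by bounded linear operators $H^1\to H^1_\bt$.
\end{thm}

The dyadic $\bmo$ norms do not see functions that are independent of one of the
variables, and such functions may grow too fast to be distributions. We
therefore choose representatives. Let $\mathbb A_i$ be the average over
$B(o_i,1)$ in the $i$th variable, and call $b$ \emph{normalized} if
$b=\prod_i(\Id-\mathbb A_i)b$. For any locally integrable $b$, the function
$\prod_i(\Id-\mathbb A_i)b$ is normalized and has the same Haar coefficients as
$b$ in every system. If $\int|b|w\,d\mu<\infty$, it also has the same wavelet
coefficients.

\begin{thm}\label{thm:BMO}
We have $\bmo(\wX)=\bigcap_\bt\bmo_\bt(\wX)$. More precisely, every normalized
$b$ in the intersection satisfies $\int|b|w\,d\mu<\infty$, and so is a
distribution. The distributions obtained in this way are exactly the elements of
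$\bmo(\wX)$, and
\[
  \|b\|_{\bmo}\simeq\|b\|_\cap:=\max_\bt\|b\|_{\bmo_\bt}.
\]
\end{thm}

Put $J_\bt=\bigotimes_iJ_{t_i}$ and $K_\bt=\bigotimes_iK_{t_i}$. By
Proposition~\ref{prop:one} and Lemma~\ref{lem:tensor}, the maps
\begin{equation}\label{eq:key}
  s^1(\WW)\xrightarrow{\ K_\bt\ }s^1(\HH^\bt)\xrightarrow{\ J_\bt\ }s^1(\WW)
  \quad\text{are bounded, and}\quad\sum_\bt J_\bt K_\bt=\Id .
\end{equation}
It remains to translate \eqref{eq:key} into statements about functions.

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
Bessel's inequality gives $\|\sH_\bt g\|_{c^1}\le\|g\|_\infty$. So by
Lemma~\ref{lem:dual}, $\|\sum_Rs_Rh_R\|_{L^1}\lesssim\|s\|_{s^1}$ for finitely
supported $s$. Hence $\Sigma_\bt s=\sum_Rs_Rh_R$ converges in $L^1$ for every
$s\in s^1(\HH^\bt)$. Since $h_R$ and $\psi_R$ are bounded,
\[
  \sH_\bt\Sigma_\bt s=s,\qquad\sW\Sigma_\bt s=J_\bt s .
\]

Given $f\in H^1$, put $f_\bt=\Sigma_\bt K_\bt\sW f$. By \eqref{eq:key},
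$\|f_\bt\|_{H^1_\bt}\lesssim\|f\|_{H^1}$ and $\sW\sum_\bt f_\bt=\sW f$. Thus
$f=\sum_\bt f_\bt$.

Conversely, let $f\in H^1_\bt$. By \eqref{eq:key} it suffices to show that
$\sW f=J_\bt\sH_\bt f$. Equivalently, the integrable function
$g=f-\Sigma_\bt\sH_\bt f$, whose Haar coefficients vanish, should satisfy
$\sW g=0$. On a factor $X$, let $\E_k$ denote averaging over the cubes of
generation $k$. As $k\to\infty$, $\E_k\psi_P\to\psi_P$ pointwise by
\eqref{eq:wavelet}. Also $\E_{-k}\psi_P\to0$ pointwise: either the measure of
the cube containing a given point tends to infinity, or $X$ is bounded and is
eventually a single cube. On each cube of generation $-k$, the function
$(\E_k-\E_{-k})\psi_P$ is a finite Haar sum, and it is bounded by
$2\|\psi_P\|_\infty$. Taking tensor products, we see that $\psi_R$ is a bounded
pointwise limit of finite Haar sums. So $\ip g{\psi_R}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BMO}]
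A product of balls $\bB$ lies in a rectangle of some $\D^\bt$ of comparable
measure. So Lemmas~\ref{lem:dual} and~\ref{lem:block} and Theorem~\ref{thm:H1}
give, for each block $a$ on $\bB$,
\begin{equation}\label{eq:blocks}
  \|a\|_{H^1}\lesssim\mu(\bB)^{1/2}\|a\|_2,\qquad
  |\ip ab|\lesssim\mu(\bB)\|a\|_\infty\|b\|_\cap .
\end{equation}
Write $B_i^m=B(o_i,2^m)$ and $\bB^\bm=\prod_iB_i^{m_i}$. For bounded $g$ of
bounded support, put
\[
  \pi_i^mg=\frac{1_{B_i^m}(x_i)}{\mu_i(B_i^m)}\int_{X_i}g\,d\mu_i,\qquad
  \Pi=\prod_i(\Id-\pi_i^0).
\]
Then $\Pi g$ is a block, and $\Pi$ fixes all blocks. Since $\pi_i^0$ is the
transpose of $\mathbb A_i$, a function $b$ is normalized exactly when
$\ip bg=\ip b{\Pi g}$ for all such $g$.

\smallskip
\emph{Step 1: growth.} Let $b$ be normalized with $\|b\|_\cap<\infty$, and let
$|g|\le1_{\bB^\bm}/\mu(\bB^\bm)$. The identities
\[
  \Id-\pi_i^0=(\Id-\pi_i^{m_i})+\sum_{j=1}^{m_i}(\pi_i^j-\pi_i^{j-1})
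\]
split $\Pi g$ into $\prod_i(1+m_i)$ terms. Each is a block on some
$\bB^{\mathbf j}$, bounded by $C/\mu(\bB^{\mathbf j})$. By \eqref{eq:blocks},
the average of $|b|$ over $\bB^\bm$ is $\lesssim\prod_i(1+m_i)\|b\|_\cap$.
Summing over products of annuli gives $\int|b|w\,d\mu<\infty$.

\smallskip
\emph{Step 2: $\|b\|_{\bmo}\lesssim\|b\|_\cap$.} For $R=\prod_iP_i\in\WW$, we
have $\psi_R=\sum_\bm\psi_{R,\bm}$, where
$\psi_{R,\bm}=\bigotimes_i\psi_{P_i,m_i}$ is a block on the rectangle
$\prod_iI(P_i,m_i)$. By Lemma~\ref{lem:cut}, $\sum_\bm|\psi_{R,\bm}|\le C_Rw$,
so
\begin{equation}\label{eq:sum}
  \ip b{\psi_R}=\sum_\bm\ip b{\psi_{R,\bm}}.
\end{equation}
Group the blocks by the system $\D^\bt$ chosen for this rectangle. The group
with index $\bt$ has sum $\psi_R^\bt=\bigotimes_i\psi_{P_i}^{t_i}$, and it
converges absolutely in $H^1_\bt$ by Lemmas~\ref{lem:block} and~\ref{lem:cut}.
So Lemmas~\ref{lem:dual} and~\ref{lem:block} turn \eqref{eq:sum} into
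\[
  \ip b{\psi_R}=\sum_\bt\sum_{R'\in\HH^\bt}\ip{\psi_R^\bt}{h_{R'}}\ip b{h_{R'}},
  \qquad\text{that is,}\qquad\sW b=\sum_\bt K_\bt^\top\sH_\bt b .
\]
Each $K_\bt^\top$ is bounded between the $c^1$ spaces, by \eqref{eq:key} and
duality.

\smallskip
\emph{Step 3: each $\beta\in\bmo$ is given by a normalized $b$ with
$\|b\|_\cap\lesssim\|\beta\|_{\bmo}$.} By Lemma~\ref{lem:dual}, the functional
$\Lambda(f)=\sum_R\ip\beta{\psi_R}\ip f{\psi_R}$ has norm
$\lesssim\|\beta\|_{\bmo}$ on $H^1$. For bounded $g$ vanishing off $\bB^\bm$,
\eqref{eq:blocks} gives $|\Lambda(\Pi g)|\le C_{\bm,\beta}\|g\|_2$. Hence there
is a locally square integrable $b$ with $\ip bg=\Lambda(\Pi g)$ for all bounded
$g$ of bounded support. It is normalized, and $\ip ba=\Lambda(a)$ for all blocks
$a$. Finite Haar sums $a$ are blocks, so Theorem~\ref{thm:H1} gives
$|\ip ba|\lesssim\|\beta\|_{\bmo}\|a\|_{H^1_\bt}$ for them. By
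Lemma~\ref{lem:dual}, $\|b\|_\cap\lesssim\|\beta\|_{\bmo}$. Finally,
$\sum_\bm\psi_{R,\bm}$ converges to $\psi_R$ in $H^1$, by Step~2 and
Theorem~\ref{thm:H1}. So \eqref{eq:sum} gives
$\ip b{\psi_R}=\Lambda(\psi_R)=\ip\beta{\psi_R}$.

\smallskip
\emph{Step 4: uniqueness.} It remains to show that a normalized $b$ with
$\|b\|_\cap<\infty$ and $\sW b=0$ has $\|b\|_\cap=0$. The estimate of Step~3
then holds for every normalized function in the intersection that represents
$\beta$. Let $\phi'=\phi_2\otimes\dots\otimes\phi_n$, where each $\phi_i$ is a
wavelet or a Haar function, and put $G(x_1)=\ip{b(x_1,\cdot)}{\phi'}$. Expand
the wavelet factors by Lemma~\ref{lem:cut} and apply \eqref{eq:blocks}. This
gives $|\ip Ga|\le C_{b,\phi'}\,\mu_1(B)\|a\|_\infty$ for every block $a$ on a
ball $B\subset X_1$, so $G$ has bounded mean oscillation. If $G$ is orthogonal
to all wavelets, it is constant by Theorem~\ref{thm:AH}, and hence orthogonal to
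all Haar functions. The same holds in each variable. Starting from $\sW b=0$, we
can therefore replace wavelets by Haar functions one variable at a time, and we
arrive at $\sH_\bt b=0$ for every $\bt$.
\end{proof}

\end{document}
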